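\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\jbk}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Om}{\Omega}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm{div}}}
\newcommand{\Hdr}{\mathcal{H}_{\mathrm{div,rot}}}
\newcommand{\HD}{\mathcal{H}_{\mathrm{div}}^{\mathcal{D}}}
\newcommand{\gH}{\nabla\mathcal{H}}
\newcommand{\Kd}{\mathcal{K}^{\mathrm{div}}}
\newcommand{\Dd}{\mathcal{D}^{\mathrm{div}}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
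\numberwithin{equation}{section}

\title{Decompositions of surface vector fields on rough boundaries: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bounded domains in $\R^n$, $n\ge3$, on whose boundary vector fields split orthogonally into interior harmonic gradients, exterior harmonic gradients, and fields whose harmonic extensions to both sides are divergence-free. The splitting holds exactly when the boundary has measure zero and both sides have a Runge-type approximation property. This covers every domain with continuous boundary. When the boundary is a topological manifold of measure zero, we compute the related codimensions from first Betti numbers and from the failure of density of smooth forms. Fukushima and Kang obtained the splitting and the codimensions for $C^{1,\alpha}$ boundaries in $\R^3$ with $\alpha>1/2$. We extend all of their statements to Lipschitz boundaries in every dimension $n\ge 3$, and give examples showing where each kind of statement stops being true.
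\end{abstract}

\section{Introduction}

Let $\Om$ be a bounded domain in $\R^n$, $n\ge3$. This paper asks when every vector field on $\p\Om$ is an orthogonal sum of three fields: the trace of a harmonic gradient in $\Om$, the trace of a harmonic gradient in the exterior, and a field whose harmonic extensions to both sides are divergence-free. Fukushima and Kang \cite{FK} proved that this is so if $n=3$ and $\p\Om$ is $C^{1,\alpha}$ with $\alpha>1/2$. They also showed that first Betti numbers measure the difference between this decomposition and an earlier one from \cite{FJK}. We answer the question for all bounded domains. In particular, the decomposition holds whenever $\p\Om$ is locally the graph of a continuous function, and it holds for many fractal boundaries. On the other hand, it can fail when $\p\Om$ is a topological sphere of finite area.

We first describe the space of surface vector fields in a way that needs no regularity. Put $\Om^-=\Om$ and $\Om^+=\R^n\setminus\overline\Om$. Let
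\[
V=\{v\in L^{2n/(n-2)}(\R^n,\R^n)\mid \nabla v\in L^2\},\qquad \jbk{v,w}_*=\int_{\R^n}\nabla v:\nabla w\,\df x,
\]
and let $V_0^\pm$ be the closure of $C_c^\infty(\Om^\pm,\R^n)$ in $V$. A surface vector field is an element of $V/(V_0^-\oplus V_0^+)$. We identify this quotient with
\[
\Hc:=(V_0^-\oplus V_0^+)^\perp=\{v\in V\mid \Delta v=0\text{ in }\Om^-\cup\Om^+\}.
\]
If $\p\Om$ is Lipschitz, the trace map is unitary from $\Hc$ onto $H^{1/2}(\p\Om,\R^n)$ with the inner product $-\jbk{\mathcal S^{-1}[f],g}_{\p\Om}$, where $\mathcal S$ is the single layer potential. This is the Hilbert space of \cite{FK}.

Vector fields are identified with $1$-forms, and $\rot v$ denotes the $(n-2)$-form $*\df v$, which is $\nabla\times v$ if $n=3$. As in \cite{FJK,FK}, we set
\begin{align*}
\Hd^\pm&:=\{v\in\Hc\mid \nabla\cdot v=0\text{ in }\Om^\pm\},\qquad \Hd:=\Hd^-\cap\Hd^+,\\
\Hdr^\pm&:=\{v\in\Hd^\pm\mid \rot v=0\text{ in }\Om^\pm\},\\
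\gH^\pm&:=\{v\in\Hc\mid v=\nabla u\text{ in }\Om^\pm\text{ for some $u$ harmonic in }\Om^\pm\}.
\end{align*}
For Lipschitz domains, the potential $u$ is automatically $H^2$ up to the boundary and can be normalized to decay at infinity. So $\gH^\pm$ agrees with the space in \cite{FK}.

Suppose that $\p\Om$ has Lebesgue measure $|\p\Om|=0$. Define operators $T_\pm$ on $\Hc$ by
\begin{equation}\label{T}
\jbk{T_\pm v,w}_*=q_\pm(v,w):=\int_{\Om^\pm}\bigl((\nabla\cdot v)(\nabla\cdot w)+\rot v\cdot\rot w\bigr)\,\df x,
\end{equation}
and put $\HD:=\Ran T_-T_+$. On Lipschitz boundaries $T_\pm=\frac12I\pm\Kd$, where $\Kd$ is the divergence-free Neumann--Poincar\'e operator of \cite{FJK} (Lemma \ref{lem_K}). Hence $\HD$ is also the space bearing that name in \cite{FK}.

We can now recall what is known. Let $n=3$ and let $\p\Om$ be $C^{1,\alpha}$ with $\alpha>1/2$. Fukushima, Ji and Kang \cite{FJK} proved the orthogonal decomposition
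\begin{equation}\label{dec0}
\Hc=\Hdr^-\oplus\Hdr^+\oplus\HD .
\end{equation}
For Lipschitz boundaries they obtained it with $\HD$ replaced by its closure. The main results of \cite{FK}, under the same $C^{1,\alpha}$ assumption, are
\begin{gather}
(\Hd^\pm)^\perp=\gH^\mp,\label{perp}\\
\Hc=\gH^-\oplus\gH^+\oplus\Hd\quad\text{(orthogonal sum)},\label{dec}\\
\dim(\Hdr^\pm/\gH^\pm)=b_1(\Om^\pm),\label{betti1}\\
\dim(\Hd/\HD)=b_1(\p\Om).\label{betti2}
\end{gather}
Here $b_k$ is the $k$th Betti number. For $n>3$, \cite{FK} treats $C^{1,1}$ boundaries and leaves open whether less regularity suffices. The proofs there use multiplication by the normal vector on $H^{1/2}(\p\Om)$ and the $H^1$-regularity of tangential fields with square integrable divergence and rotation. Both tools can fail on $C^1$ domains; see \cite{Costabel} for the second.

Our conditions are expressed through four subspaces of $L^2(\Om^\pm,\Lambda^{n-2})$. Let
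\[
\Fc^\pm:=\{\omega\in C_c^\infty(\R^n,\Lambda^{n-2})\mid \supp \df\omega\subset\Om^\pm\}.
\]
With derivatives and primitives taken in the sense of distributions, we define:
\begin{itemize}[nosep]
\item $Z^\pm$, the closed forms, and $G^\pm$, the exact forms;
\item $E^\pm$, the restrictions to $\Om^\pm$ of closed forms in $L^2(\R^n,\Lambda^{n-2})$;
\item $R^\pm$, the closure of $\{\omega|_{\Om^\pm}\mid\omega\in\Fc^\mp\}$.
\end{itemize}
We say that $\Om^\pm$ has the \emph{Runge property} if $R^\pm=Z^\pm$. For $n=3$, this means that every rotation-free field in $L^2(\Om^\pm)$ is a limit of test fields which are rotation-free near $\Om^\pm\cup\p\Om$.

Our first theorem makes no assumption on the boundary.

\begin{theo}\label{thm_general}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded domain. Then
\begin{equation}\label{sum}
\Hc=\gH^-+\gH^++\Hd,
\end{equation}
and the following conditions are equivalent:
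\begin{enumerate}[label=\rm(\alph*),nosep]
\item \eqref{perp} holds for both signs;
\item the sum \eqref{sum} is orthogonal, that is, \eqref{dec} holds;
\item the sum \eqref{sum} is direct;
\item $|\p\Om|=0$, and both $\Om^-$ and $\Om^+$ have the Runge property.
\end{enumerate}
If $|\p\Om|=0$, then $\gH^\mp\cap\Hd$ is isometrically isomorphic to $Z^\pm/R^\pm$.
\end{theo}

When $\p\Om$ is a topological manifold, the topological and analytic parts of the problem separate. We say that $\Om^\pm$ has the \emph{density property} if $\overline{E^\pm}=G^\pm$, and the \emph{extension property} if $E^\pm=G^\pm$. For $n=3$ these are familiar conditions on functions with finite Dirichlet integral in $\Om^\pm$. The first says that $C_c^\infty(\R^3)$ is dense for the Dirichlet seminorm. The second says that each such function extends to $\R^3$ with finite Dirichlet integral. Put
\[
m^\pm:=\dim\bigl(G^\pm/\overline{E^\pm}\bigr)\in\{0,1,2,\dots,\infty\}.
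\]

\begin{theo}\label{thm_manifold}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded domain such that $\p\Om$ is a closed topological $(n-1)$-manifold and $|\p\Om|=0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The formula \eqref{betti1} holds.
\item We have $\dim(\gH^\mp\cap\Hd)=m^\pm$ and
\begin{equation}\label{betti3}
\dim\bigl(\Hd/\overline{\HD}\bigr)=b_1(\p\Om)+m^-+m^+.
\end{equation}
In particular, \eqref{dec} holds if and only if both $\Om^\pm$ have the density property.
\item The formula \eqref{betti2} holds if and only if both $\Om^\pm$ have the extension property. In that case \eqref{dec0} and \eqref{dec} both hold, and they coincide if and only if $b_1(\p\Om)=0$.
\end{enumerate}
\end{theo}

We verify these conditions for three classes of domains. We call $\p\Om$ \emph{continuous} if, near each boundary point and after a rigid motion, $\Om$ is the region below the graph of a continuous function.

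\begin{theo}\label{thm_classes}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded domain.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\p\Om$ is continuous, then \eqref{perp}, \eqref{dec} and \eqref{betti1} hold, and $\dim(\Hd/\overline{\HD})=b_1(\p\Om)$.
\item If $\p\Om$ is Lipschitz, then $\HD$ is closed and all of \eqref{dec0}--\eqref{betti2} hold.
\item Suppose that $\p\Om=\p\Om^+$, and that $\Om$ and $B\cap\Om^+$ are $(\varepsilon,\delta)$-domains in the sense of Jones \cite{Jones} for some open ball $B\supset\overline\Om$. Then \eqref{perp} and \eqref{dec} hold. If $n=3$, both $\Om^\pm$ also have the extension property.
\end{enumerate}
\end{theo}

Part (iii) applies, for example, to quasiballs, whose boundaries may be fractal. The last theorem shows that continuous boundaries in (i) cannot be replaced by topological manifolds, and that Lipschitz boundaries in (ii) cannot be replaced by H\"older ones.

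\begin{theo}\label{thm_sharp}
\begin{enumerate}[label=\rm(\roman*)]
\item There is a bounded domain in $\R^3$ for which \eqref{sum} is not direct, although its boundary is homeomorphic to a sphere and lies in the union of two Lipschitz graphs.
\item For each $\alpha\in(0,1)$ there is a bounded $C^{0,\alpha}$-domain in $\R^3$ for which $\HD$ is not closed and $\dim(\Hd/\HD)=\infty$.
\end{enumerate}
\end{theo}

The proofs take place in the whole space, where a field is determined isometrically by its divergence and rotation. Cutting these two quantities along $\p\Om$ gives a decomposition for every domain (Proposition \ref{prop_cut}). Rotation then identifies the obstruction to \eqref{dec} on one side of $\p\Om$ with an approximation defect on the other side.

Several ideas come from earlier work. The forms $q_\pm$ appear in \cite{FJK}, and the spaces $\Xc^\pm$ below, with their role in counting dimensions, come from \cite{FK}. The energy description of Neumann--Poincar\'e operators follows \cite{KPS}; scalar versions on extension domains are studied in \cite{CHRT}. Treating mean-square Runge approximation by duality goes back to Havin \cite{Havin} in the case of analytic functions. The local translations in Section \ref{sec_classes} adapt the classical proof of density under the segment condition. We also mention the Hardy--Hodge decomposition of $L^2$ fields on Lipschitz surfaces \cite{BGK}. It concerns a different space and a different third summand, and it is orthogonal only on spheres.

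Theorems \ref{thm_general}--\ref{thm_sharp} are proved in Sections \ref{sec_general}--\ref{sec_sharp}, in that order. The final Discussion gives formulas for the components, as asked for in \cite{FK}.

\section{Proof of Theorem \ref{thm_general}}\label{sec_general}

We write $(\cdot,\cdot)$ for $L^2$ inner products on $\R^n$, and $1_\pm$ for the indicator function of $\Om^\pm$. Let $L=L^2(\R^n,\Lambda^{n-2})$. We regard $L^\pm=L^2(\Om^\pm,\Lambda^{n-2})$ as a subspace of $L$ through extension by zero. Let $Z$ be the space of closed forms in $L$, and let $Y=Z^\perp$. Thus $E^\pm=1_\pm Z$.

We use the Hodge decomposition on $\R^n$, which follows from the Fourier transform. It says that $Z$ is the closure of $\df C_c^\infty(\R^n,\Lambda^{n-3})$, that
\begin{equation}\label{hodge}
\jbk{v,w}_*=(\nabla\cdot v,\nabla\cdot w)+(\rot v,\rot w),\qquad v,w\in V,
\end{equation}
and that $v\mapsto(\nabla\cdot v,\rot v)$ is a unitary map from $V$ onto $L^2(\R^n)\oplus Y$.

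The formal adjoint $\rot^*$ of $\rot$ equals $*\df$ up to sign. So, if $Y_0^\pm\subset Y$ denotes the closure of $\rot C_c^\infty(\Om^\pm,\R^n)$, then
\begin{equation}\label{split}
L^\pm=Y_0^\pm\oplus Z^\pm .
\end{equation}
Let $\Pi_\pm$ be the orthogonal projection of $L$ onto $Y_0^\pm$. Since $\df C_c^\infty(\R^n,\Lambda^{n-3})\subset\Fc^\mp$, we also have $\overline{E^\pm}\subset R^\pm\subset Z^\pm$.

\begin{lemm}\label{lem_exact}
A field $v\in\Hd^\pm$ belongs to $\gH^\pm$ if and only if $(\rot v,\omega)=0$ for all $\omega\in\Fc^\pm$.
\end{lemm}

\begin{proof}
By de Rham's theorem, $v$ is a gradient in $\Om^\pm$ if and only if $(v,\mu)=0$ for every divergence-free $\mu\in C_c^\infty(\Om^\pm,\R^n)$. The compactly supported cohomology $H_c^{n-1}(\R^n)$ vanishes, so these $\mu$ are exactly the fields $\rot^*\omega$ with $\omega\in\Fc^\pm$. Finally, any potential of $v$ in $\Om^\pm$ is harmonic, because $\nabla\cdot v=0$ there.
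\end{proof}

Define
\[
\Mc^\pm:=\{v\in\Hc\mid \nabla\cdot v=0\text{ a.e. outside }\Om^\mp,\ \rot v\in Y_0^\mp\}.
\]

\begin{prop}\label{prop_cut}
For every bounded domain we have $(\Hd^\mp)^\perp=\Mc^\pm\subset\gH^\pm$ and the orthogonal decomposition
\begin{equation}\label{univ}
\Hc=\Mc^-\oplus\Mc^+\oplus\Hd .
\end{equation}
The component of $v\in\Hc$ in $\Mc^\pm$ is the field $g_\pm\in V$ determined by
\begin{equation}\label{g}
\nabla\cdot g_\pm=1_\mp\nabla\cdot v,\qquad \rot g_\pm=\Pi_\mp\rot v .
\end{equation}
\end{prop}

\begin{proof}
Let $v\in\Hc$ and define $g_\pm$ by \eqref{g}. If $w\in C_c^\infty(\Om^\mp,\R^n)$, then \eqref{hodge} gives $\jbk{g_\pm,w}_*=\jbk{v,w}_*=0$. If $w\in C_c^\infty(\Om^\pm,\R^n)$, then both integrands in \eqref{hodge} vanish, so again $\jbk{g_\pm,w}_*=0$. Hence $g_\pm\in\Mc^\pm$ and $v-g_\pm\in\Hd^\mp$.

Next, if $v'\in\Hd^\mp$ and $w\in C_c^\infty(\Om^\mp,\R^n)$, then $(\rot v',\rot w)=\jbk{v',w}_*=0$. Thus
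\begin{equation}\label{rotperp}
\rot v'\perp Y_0^\mp\quad\text{for all }v'\in\Hd^\mp .
\end{equation}
By \eqref{hodge}, it follows that $\Hd^\mp\perp\Mc^\pm$. Together with the first paragraph, this gives $\Mc^\pm=(\Hd^\mp)^\perp$. Since $\Om^-$ and $\Om^+$ are disjoint, \eqref{hodge} also gives $\Mc^-\perp\Mc^+$. This proves \eqref{univ}.

Finally, let $\omega\in\Fc^\pm$. Then $1_\mp\omega\in Z^\mp$, so $\omega\perp Y_0^\mp$ by \eqref{split}. Lemma \ref{lem_exact} now shows that $\Mc^\pm\subset\gH^\pm$.
\end{proof}

Put
\[
\Nc^\pm:=\gH^\pm\cap\Hd,\qquad \Xc^\pm:=\Hdr^\pm\cap\Hd .
\]
By Proposition \ref{prop_cut}, we have $\Mc^\pm\subset\gH^\pm\subset\Hdr^\pm\subset\Hd^\pm=\Mc^\pm\oplus\Hd$. Therefore
\begin{equation}\label{NX}
\gH^\pm=\Mc^\pm\oplus\Nc^\pm,\qquad \Hdr^\pm=\Mc^\pm\oplus\Xc^\pm .
\end{equation}

\begin{lemm}\label{lem_rot}
If $|\p\Om|=0$, then $\rot$ is isometric on $\Hd$, and
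\begin{gather}
\rot\Hd=Y\ominus(Y_0^-\oplus Y_0^+),\label{rotH}\\
\rot\Xc^\mp=Y\cap Z^\pm=Z^\pm\ominus\overline{E^\pm},\qquad \rot\Nc^\mp=Z^\pm\ominus R^\pm .\label{rotX}
\end{gather}
\end{lemm}

\begin{proof}
Elements of $\Hd$ are divergence-free almost everywhere. So $\rot$ is isometric on $\Hd$, and \eqref{rotperp} gives one inclusion in \eqref{rotH}. Conversely, if $F\in Y$ is orthogonal to both $Y_0^\pm$, then the divergence-free $v\in V$ with $\rot v=F$ is orthogonal to both $V_0^\pm$. Hence $v\in\Hd$.

Since $L=L^-\oplus L^+$, \eqref{split} turns \eqref{rotH} into $\rot\Hd=Y\cap(Z^-\oplus Z^+)$. The elements of this space that vanish in $\Om^\mp$ form $Y\cap Z^\pm$. A form in $L^\pm$ belongs to $Y$ exactly when it is orthogonal to $1_\pm Z=E^\pm$. This proves the formula for $\Xc^\mp$.

By Lemma \ref{lem_exact}, a field $v\in\Xc^\mp$ lies in $\Nc^\mp$ exactly when $\rot v\perp R^\pm$. As $\overline{E^\pm}\subset R^\pm$, the formula for $\Nc^\mp$ follows.
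\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Proposition \ref{prop_cut} gives \eqref{sum}, and it shows that (a) implies (b). Clearly (b) implies (c), and (c) implies $\Nc^-=\Nc^+=\{0\}$. By \eqref{NX}, this last condition implies (a). It remains to compare it with (d).

Let $\Gamma$ be the fundamental solution of $\Delta$. If $|\p\Om|>0$, put $v=\nabla(\Gamma*1_{\p\Om})\in V$. This field is nonzero, since $\nabla\cdot v=1_{\p\Om}$. It is the gradient of a harmonic function in both $\Om^\pm$, so $v\in\Nc^-\cap\Nc^+$. If $|\p\Om|=0$, Lemma \ref{lem_rot} identifies $\Nc^\mp$ isometrically with $Z^\pm/R^\pm$. This proves the equivalence with (d) and the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm_manifold}}\label{sec_manifold}

In this section $|\p\Om|=0$. By \eqref{T} and \eqref{hodge}, the operators $T_\pm$ are self-adjoint and nonnegative, $T_-+T_+=I$, and $\Ker T_\pm=\Hdr^\pm$. These two kernels are orthogonal, and their sum is $\Ker T_-T_+$. Hence
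\begin{equation}\label{dec0bar}
\Hc=\Hdr^-\oplus\Hdr^+\oplus\Hc_0,\qquad \Hc_0:=\overline{\HD}.
\end{equation}
Comparing this with \eqref{univ} and \eqref{NX}, we get
\begin{equation}\label{Hdiv}
\Hd=\Xc^-\oplus\Xc^+\oplus\Hc_0 .
\end{equation}

Let $P$ be the orthogonal projection of $V$ onto $\Hc$. If $w\in V$ is harmonic in $\Om^\pm$, then $w\perp V_0^\pm$, so $w-Pw\in V_0^\mp$. Consequently,
\begin{equation}\label{P}
Pw=w\ \text{ in }\Om^\pm\quad\text{whenever $w$ is harmonic in }\Om^\pm .
\end{equation}

We first check that our $\HD$ is the space used in earlier work. For a Lipschitz boundary with outward normal $\nu$, the divergence-free double layer potential of \cite{FJK} is
\[
\Dd[f](x)=\int_{\p\Om}\bigl((\nu\cdot f)\nabla_y\Gamma-(f\cdot\nabla_y\Gamma)\nu+(\nu\cdot\nabla_y\Gamma)f\bigr)\,\df\sigma(y),
\]
where $\Gamma=\Gamma(x-y)$. Its trace from $\Om^+$ is $(\Kd-\frac12I)[f]$; see \cite[Proposition 2.4]{FJK}.

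\begin{lemm}\label{lem_K}
If $\p\Om$ is Lipschitz, then $T_\pm=\frac12I\pm\Kd$ under the trace identification.
\end{lemm}

\begin{proof}
Let $v\in\Hc$ have trace $f$. Let $\psi\in C_c^\infty(\Om^+,\R^n)$ and $w=\Gamma*\psi$. Since $w$ is harmonic near $\overline\Om$, integration by parts and Fubini's theorem give
\[
q_-(w,v)=\int_{\p\Om}\Bigl((\nabla\cdot w)(\nu\cdot f)+\sum_{i,j}\nu_i(\p_iw_j-\p_jw_i)f_j\Bigr)\df\sigma=(\psi,\Dd[f]).
\]
By \eqref{P}, we also have
\[
q_-(w,v)=\jbk{Pw,T_-v}_*=\jbk{w,T_-v}_*=-(\psi,T_-v).
\]
So $\Dd[f]=-T_-v$ in $\Om^+$. Taking traces gives $T_-=\frac12I-\Kd$, and $T_+=I-T_-$.
\end{proof}

\begin{prop}\label{prop_closed}
The space $\HD$ is closed if and only if both $E^-$ and $E^+$ are closed.
\end{prop}

\begin{proof}
The commuting operators $T_\pm$ preserve $\Hc_0$ and are injective on it. Also, $\HD=T_-T_+\Hc_0$ is dense in $\Hc_0$. Thus $\HD$ is closed if and only if both $T_\pm$ are invertible on $\Hc_0$.

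Put $Y_1=\rot\Hc_0$. For $v\in\Hc_0$ we have $\jbk{T_\pm v,v}_*=\|1_\pm\rot v\|^2$. Hence $1_\pm$ is injective on $Y_1$. Moreover, $T_\pm$ is invertible on $\Hc_0$ if and only if $1_\pm$ is bounded below on $Y_1$, that is, if and only if $1_\pm Y_1$ is closed.

By \eqref{split} and \eqref{rotX}, we have $Y\cap L^\pm=Y_0^\pm\oplus\rot\Xc^\mp$. So \eqref{rotH} and \eqref{Hdiv} give
\[
Y=(Y\cap L^-)\oplus(Y\cap L^+)\oplus Y_1 .
\]
It follows that
\[
Y+L^\mp=L^\mp\oplus(Y\cap L^\pm)\oplus1_\pm Y_1
\]
is an orthogonal sum. Therefore $1_\pm Y_1$ is closed if and only if $Y+L^\mp$ is closed.

The sum of two closed subspaces of a Hilbert space is closed if and only if the sum of their orthogonal complements is closed \cite[Theorem IV.4.8]{Kato}. Here the latter sum is $Z+L^\pm=E^\mp\oplus L^\pm$, which is closed exactly when $E^\mp$ is.
\end{proof}

The next lemma contains all the topology we need. It reflects the classical local connectedness of the complementary domains of a hypersurface \cite{Wilder}. We include a proof because $\p\Om$ need not have a collar. All homology and cohomology groups have real coefficients.

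\begin{lemm}\label{lem_top}
Let $\p\Om$ be a closed topological $(n-1)$-manifold, and let $1\le k\le n-2$.
\begin{enumerate}[label=\rm(\roman*),nosep]
\item Every class in $H^k_{\mathrm{dR}}(\Om^\pm)$ is represented by the restriction of a form in $C_c^\infty(\R^n,\Lambda^k)$.
\item $b_k(\Om^+)=b_{n-1-k}(\Om^-)$ and $b_k(\Om^-)+b_k(\Om^+)=b_k(\p\Om)<\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\Sigma=\p\Om$ and $U=\Om^\pm$. By the Jordan--Brouwer theorem, each component of $\Sigma$ is orientable and is the common boundary of its two complementary domains. One of these contains $\Om$, and the other lies in $\Om^+$. Hence $\p\Om^+=\Sigma$.

For an open ball $W$ and $q\ge0$, the exact sequence of the pair, Alexander duality and Poincar\'e duality \cite[Chapter VIII]{Dold} give isomorphisms
\[
\widetilde H_q(W\setminus\Sigma)\cong H_{q+1}(W,W\setminus\Sigma)\cong H_c^{n-1-q}(W\cap\Sigma)\cong H_q(W\cap\Sigma).
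\]
They are natural with respect to inclusions of balls. Let $W$ be centered at a point of $\Sigma$. Choose a smaller concentric ball $W'$ such that $W'\cap\Sigma$ lies in a contractible subset of $W\cap\Sigma$. Then the map $\widetilde H_q(W'\setminus\Sigma)\to\widetilde H_q(W\setminus\Sigma)$ is zero for $q\ge1$ and has rank at most one for $q=0$. In particular, $W'$ meets at most two components of $W\setminus\Sigma$. Since it meets both $\Om^-$ and $\Om^+$, it meets exactly one component of $W\cap U$. By de Rham's theorem, a smooth closed $q$-form on $W\cap U$ is therefore exact on $W'\cap U$ if $q\ge1$, and constant there if $q=0$.

Together with the Poincar\'e lemma in $U$, this shows that the sheaves $O\mapsto C^\infty(O\cap U,\Lambda^q)$ on $\overline U$ form a fine resolution of the constant sheaf $\R$. The de Rham sheaves of $\R^n$, restricted to $\overline U$, form another fine resolution. Their global sections are the germs of forms along $\overline U$. Restriction to $U$ is a morphism between these resolutions, so it induces an isomorphism on the cohomology of global sections \cite[Chapter II]{Bredon}. Thus
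\begin{equation}\label{cech}
\check H^q(\overline U)\cong H^q_{\mathrm{dR}}(U),
\end{equation}
and every class is represented by a smooth closed form on a neighborhood of $\overline U$.

Multiplying by a cutoff function proves (i) for $U=\Om^-$. For $U=\Om^+$ it gives a representative $\omega\in C^\infty(\R^n,\Lambda^k)$. Since $1\le k\le n-2$, we can write $\omega=\df\alpha$ outside a large ball. Replace $\omega$ by $\omega-\df(\chi\alpha)$, where $\chi$ vanishes near that ball and equals $1$ near infinity. This proves (i).

Alexander duality gives $H_k(\R^n\setminus K)\cong\check H^{n-1-k}(K)$ for compact $K$. Taking $K=\Sigma$ and using Poincar\'e duality, we obtain the second identity in (ii). Taking $K=\overline\Om$ and using \eqref{cech}, we obtain the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_manifold}]
(i) Send $v\in\Hdr^\pm$ to its class in $H^1_{\mathrm{dR}}(\Om^\pm)$. The kernel of this map is $\gH^\pm$. To see that it is onto, represent a given class by $\theta\in C_c^\infty(\R^n,\Lambda^1)$, using Lemma \ref{lem_top}. Set
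\[
w=\theta-\nabla\bigl(\Gamma*(\nabla\cdot\theta)\bigr)\in V .
\]
Then $\nabla\cdot w=0$, and $\rot w=\rot\theta$ vanishes in $\Om^\pm$. So $w$ is harmonic in $\Om^\pm$. By \eqref{P}, the field $Pw$ belongs to $\Hdr^\pm$ and represents the given class.

(ii) We use two theorems of de Rham \cite[Chapter IV]{deRham}: currents and smooth forms give the same cohomology, and a current is exact if and only if it annihilates all closed test forms. Thus $G^\pm$ is closed, and it is the kernel of the natural map $Z^\pm\to H^{n-2}_{\mathrm{dR}}(\Om^\pm)$. This map is onto by Lemma \ref{lem_top}(i). Hence Lemmas \ref{lem_rot} and \ref{lem_top}(ii) give
\begin{equation}\label{dimX}
\dim\Xc^\mp=\dim\bigl(Z^\pm/\overline{E^\pm}\bigr)=b_{n-2}(\Om^\pm)+m^\pm=b_1(\Om^\mp)+m^\pm .
\end{equation}
On the other hand, (i) and \eqref{NX} give $\dim(\Xc^\mp/\Nc^\mp)=b_1(\Om^\mp)<\infty$. It follows that $\dim\Nc^\mp=m^\pm$. Formula \eqref{betti3} follows from \eqref{Hdiv}, \eqref{dimX} and Lemma \ref{lem_top}(ii). As shown in the proof of Theorem \ref{thm_general}, \eqref{dec} holds exactly when $\Nc^-=\Nc^+=\{0\}$.

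(iii) The range of a bounded operator between Hilbert spaces is closed if it has finite codimension. By \eqref{betti3}, therefore, \eqref{betti2} holds if and only if $\HD$ is closed and $m^-=m^+=0$. By Proposition \ref{prop_closed}, this means that $E^\pm=G^\pm$ for both signs. In that case \eqref{dec0} follows from \eqref{dec0bar}, and \eqref{dec} follows from (ii). By \eqref{betti1}, \eqref{betti2} and Lemma \ref{lem_top}(ii), their summands agree exactly when $b_1(\p\Om)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_classes}}\label{sec_classes}

\begin{proof}[Proof of \rm(i)]
A continuous boundary is a topological manifold of measure zero. By Theorems \ref{thm_general} and \ref{thm_manifold}, it suffices to prove that $\Nc^\pm=\{0\}$. Fix a sign and write $U=\Om^\pm$.

Cover $\p\Om$ by finitely many neighborhoods $W_1,\dots,W_N$ in which it is a continuous graph. Let $e_j$ be the vertical unit vector in $W_j$ pointing toward $U$. Choose nonnegative $\chi_j\in C_c^\infty(W_j)$ with $\sum_j\chi_j>0$ on $\p\Om$. For small $t>0$, the map
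\[
\Phi_{j,t}(x)=x+t\chi_j(x)e_j
\]
is a diffeomorphism of $\R^n$ which sends $U$ into $U$. It fixes a point $x\in\p\Om$ if $\chi_j(x)=0$, and sends it into $U$ otherwise. So $\Phi_t=\Phi_{N,t}\circ\dots\circ\Phi_{1,t}$ satisfies $\Phi_t(\overline U)\subset U$. Moreover, $\Phi_t$ is the identity outside a fixed compact set and tends to the identity in $C^1$ as $t\to0$.

Let $v\in\Nc^\pm$, with $v=\df u$ in $U$. The function $u\circ\Phi_t$ is smooth on the open set $O=\Phi_t^{-1}(U)\supset\overline U$, and $\Phi_t^*v=\df(u\circ\Phi_t)$ there. Choose $\chi\in C^\infty(\R^n)$ which is supported in $O$, equals $1$ near $\overline U$, and is constant near infinity. Put
\[
w_t=\Phi_t^*v-\df\bigl(\chi\,(u\circ\Phi_t)\bigr).
\]
This field is locally $H^1$, and near infinity it equals $v$ or $0$. So $w_t\in V$. It vanishes near $\overline U$, and hence $w_t\in V_0^\mp$. Since $v\in\Hc$ and $\nabla\cdot v=0$ almost everywhere,
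\[
0=\jbk{v,w_t}_*=(\df v,\df w_t)=(\df v,\Phi_t^*\df v).
\]
As $t\to0$, the right side tends to $\|\df v\|^2=\jbk{v,v}_*$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of \rm(ii)]
By (i), $m^-=m^+=0$. In view of Theorem \ref{thm_manifold}(iii) and Proposition \ref{prop_closed}, we only need to show that $E^\pm$ is closed.

Take an open ball $B\supset\overline\Om$ and put $D=B\cap\Om^\pm$. This is a finite union of bounded Lipschitz domains with disjoint closures. By \cite[Theorem 1.1]{CM}, the space $\df H^1(D,\Lambda^{n-3})$ has finite codimension among the closed forms in $L^2(D,\Lambda^{n-2})$. So the forms $F\in Z^\pm$ satisfying $F|_D=\df\alpha$ for some $\alpha\in H^1(D,\Lambda^{n-3})$ make up a subspace of finite codimension in $Z^\pm$.

For such an $F$, extend $\alpha$ to $\tilde\alpha\in H^1(\R^n,\Lambda^{n-3})$. For the minus sign, $\df\tilde\alpha\in Z$ extends $F$. For the plus sign, the form equal to $\df\tilde\alpha$ in $B$ and to $F$ in $\Om^+$ is well defined, belongs to $Z$, and extends $F$. Thus $E^\pm$ has finite codimension in $Z^\pm$. Being the range of the bounded operator $1_\pm\colon Z\to Z^\pm$, it is closed.
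\end{proof}

\begin{proof}[Proof of \rm(iii)]
Put $D=B\cap\Om^\pm$. We use the following properties of bounded $(\varepsilon,\delta)$-domains \cite{Jones}. The boundary has measure zero, and functions in $H^k(D)$ extend to $H^k(\R^n)$ for every $k\geq 1$. The definition also gives $|D\cap B_r(x)|\ge cr^n$ for $x\in\overline D$ and small $r$. The extension theorem yields the Poincar\'e inequality on $D$. Applying it to truncations shows that $u\in H^1_{\mathrm{loc}}(D)$ and $\nabla u\in L^2(D)$ imply $u\in H^1(D)$.

Let $v\in\Nc^\pm$, with $v=\nabla u$ in $\Om^\pm$. Then $u\in H^2(D)$, so $u$ extends from $\Om^\pm$ to some $\tilde u\in H^2_{\mathrm{loc}}(\R^n)$. For the minus sign we take $\tilde u\in H^2(\R^n)$. The field $w=v-\nabla\tilde u$ belongs to $V$ and vanishes almost everywhere in $\Om^\pm$. By the lower bound on measures, it vanishes at each of its Lebesgue points in $\overline{\Om^\pm}=\R^n\setminus\Om^\mp$.

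Quasi-every point is a Lebesgue point of an $H^1$ function. Furthermore, a function in $H^1(\R^n)$ which vanishes quasi-everywhere outside an open set $O$ belongs to $H_0^1(O)$ \cite[Theorems 6.2.1 and 9.1.3]{AH}. After a cutoff at infinity, these facts give $w\in V_0^\mp$. Therefore
\[
0=\jbk{v,w}_*=(\rot v,\rot w)=\|\rot v\|^2,
\]
and $v=0$. Now \eqref{NX} and Proposition \ref{prop_cut} give \eqref{perp} and \eqref{dec}.

If $n=3$ and $\nabla u\in G^\pm$, then $u\in H^1(D)$. The extension argument in the proof of (ii), with $\alpha=u$, shows that $\nabla u\in E^\pm$.
\end{proof}

\section{Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

We write points of $\R^3$ as $(x,z)$ with $x\in\R^2$.

The first example is a lens over a Jordan curve of positive area, built in the manner of Osgood \cite{Osgood}. Near part of its rim, the regions above and below the lens are joined only through a set of small capacity. Related capacity constructions for fractional Sobolev spaces appear in \cite{CHM}. A different failure of Sobolev density, on a domain homeomorphic to a ball, is given in \cite{KRZ}.

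\begin{proof}[Proof of \rm(i)]
\emph{Step 1: a Jordan curve.} Let $Q_\emptyset=[0,1]^2$. For each finite word $a$ in the letters $1,2,3,4$, choose four disjoint closed squares $Q_{a1},\dots,Q_{a4}$ in the interior of $Q_a$, each with less than half its side length. We can do this so that the Cantor set
\[
C=\bigcap_k\bigcup_{|a|=k}Q_a
\]
has positive area. Let $s_\emptyset=[0,1]\times\{0\}$, and fix a small $\epsilon>0$.

Suppose that a segment $s_a\subset\p Q_a$ has been chosen. Join it to the four squares $Q_{ai}$ by a polygonal tree in $Q_a$ which meets $\p Q_a$ and these squares only at its five endpoints, none of them a corner. Segments have zero capacity in $\R^3$. So there is a nonnegative $\eta_a\in C_c^\infty(\R^3)$ with $\|\eta_a\|_{H^1}\le\epsilon8^{-|a|}$ which equals $1$ near the union of $s_a$ and the tree, placed in the plane $z=0$. Thicken this union to a closed polygonal disc $K_a\subset Q_a$ such that
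\begin{itemize}[nosep]
\item $K_a\cap\p Q_a=s_a$;
\item $s_{ai}:=K_a\cap Q_{ai}$ is a segment in $\p Q_{ai}$ for each $i$;
\item $\eta_a=1$ near $K_a\times\{0\}$.
\end{itemize}
This defines $s_a$, $K_a$ and $\eta_a$ inductively for all $a$.

Let $S=(-1,2)\times(0,3)$. The set $S\setminus\bigcup_{|a|<k}K_a$ is the interior of a Jordan polygon $\gamma_k$, which meets $Q_a$ exactly in $s_a$ when $|a|=k$. One obtains $\gamma_{k+1}$ from $\gamma_k$ by replacing each such $s_a$ with the other arc of $\p K_a$. Parametrize these curves successively so that $\gamma_{k+1}=\gamma_k$ outside the intervals $J_a=\gamma_k^{-1}(s_a)$, $|a|=k$, and so that the lengths of these intervals tend to zero.

Then $\gamma_l(J_a)\subset Q_a$ for $l\ge|a|$, so $\gamma_k$ converges uniformly to a curve $\gamma$. The limit maps $\bigcap_k\bigcup_{|a|=k}J_a$ bijectively onto $C$. At any other parameter, $\gamma_k$ is eventually constant with value outside $C$. Hence $\gamma$ is a Jordan curve. Let $D\subset S$ be its interior.

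We have $C\subset\p D$ and
\begin{equation}\label{outside}
S\setminus\overline D\subset\bigcup_aK_a .
\end{equation}
Indeed, let $x\in S$ lie neither in $C$ nor in any $K_a$. Then $x$ is inside every $\gamma_k$. For large $k$, the curves $\gamma$ and $\gamma_k$ differ only within squares that do not contain $x$. Their winding numbers about $x$ therefore agree, and $x\in D$.

\emph{Step 2: the domain.} Put $h(x)=\operatorname{dist}(x,\R^2\setminus D)\le3/2$ and
\[
\Om=\{(x,z)\mid |z|<h(x)\}.
\]
Its boundary consists of the graphs of $\pm h$ over $\overline D$, glued along $\p D$. By the Schoenflies theorem, it is homeomorphic to a sphere. It has measure zero because $h$ is Lipschitz. By Theorems \ref{thm_general} and \ref{thm_manifold}, it suffices to show that $\Om^+$ lacks the density property.

\emph{Step 3: a function that cannot be approximated.} Let $\eta=\sum_a\eta_a$, so that $\|\eta\|_{H^1}\le2\epsilon$. Choose $\chi\in C_c^\infty(S\times(-1,1))$ with $\chi=1$ on $C\times\{0\}$, and put $\psi=\chi\max(1-\eta,0)\in H^1(\R^3)$. By the trace inequality, for small $\epsilon$,
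\[
\kappa:=\int_C\psi(x,0)\,\df x\ge|C|-\int_C\eta(x,0)\,\df x>0 .
\]
By \eqref{outside}, $\psi$ vanishes near each point of $\Om^+\cap\{z=0\}=(\R^2\setminus\overline D)\times\{0\}$. Hence $u=\operatorname{sgn}(z)\psi$ belongs to $H^1(\Om^+)$.

Suppose that $\varphi_j\in C_c^\infty(\R^3)$ and $\nabla\varphi_j\to\nabla u$ in $L^2(\Om^+)$. Since $C\times(\R\setminus\{0\})\subset\Om^+$, we have
\[
\int_C\bigl(\varphi_j(x,2)-\varphi_j(x,-2)\bigr)\df x=\int_{C\times(-2,2)}\p_z\varphi_j\ \longrightarrow\ \int_{C\times(-2,2)}\p_zu=-2\kappa .
\]
But the connected set $\R^3\setminus(\overline S\times[-3/2,3/2])$ lies in $\Om^+$, and $u=0$ on it. By the Poincar\'e and trace inequalities on a bounded part of this set, the left side tends to $0$. This contradiction shows that $\nabla u\in G^+\setminus\overline{E^+}$.
\end{proof}

\begin{proof}[Proof of \rm(ii)]
Let $\Om=\{(x,z)\mid |x|^\alpha<z<1\}$, which is a $C^{0,\alpha}$-domain. Since $\alpha<1$, we can choose $\beta$ with
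\[
\frac1{3\alpha}+\frac16\le\beta<\frac1\alpha-\frac12 .
\]
The cross-section of $\Om$ at height $z$ has area $\pi z^{2/\alpha}$. So $u=z^{-\beta}$ satisfies $\nabla u\in L^2(\Om)$ and $u\notin L^6(\Om)$. Every element of $Z$ is the gradient of a function in $L^6(\R^3)$, and hence $\nabla u\in G^-\setminus E^-$.

By the proof of Theorem \ref{thm_classes}(i) and by Theorem \ref{thm_manifold}(ii), $\overline{E^-}=G^-$. Thus $E^-$ is not closed, and Proposition \ref{prop_closed} shows that $\HD$ is not closed. Being the range of a bounded operator, it must then have infinite codimension in $\Hd$.
\end{proof}

\section*{Discussion}

Fukushima and Kang asked how to construct the components of a given field. Whenever \eqref{dec} holds, \eqref{g} provides an answer. Since $\Delta w=\nabla(\nabla\cdot w)-\rot^*\rot w$, the component of $v$ in $\gH^\pm$ is
\[
g_\pm=(\nabla\Gamma)*(1_\mp\nabla\cdot v)-(\rot^*\Gamma)*(\Pi_\mp\rot v),
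\]
where $\rot^*\Gamma$ denotes the Biot--Savart kernel. The component in $\Hd$ is $v-g_--g_+$. By \eqref{split}, $\Pi_\pm F$ is obtained from $1_\pm F$ by subtracting its projection onto $Z^\pm$. If $n=3$, $\p\Om$ is continuous and $b_1(\p\Om)=0$, this projection is the gradient $\nabla\phi_\pm$ minimizing $\|F-\nabla\phi\|_{L^2(\Om^\pm)}$. The construction then amounts to solving two scalar Neumann problems and evaluating Newtonian potentials.

The components in \eqref{dec0bar} can be found by iteration. By the spectral theorem, $T_\mp^kv$ converges to the component of $v$ in $\Hdr^\pm$ as $k\to\infty$. The convergence is geometric when $\HD$ is closed. By Lemma \ref{lem_K} and Theorem \ref{thm_classes}(ii), on every Lipschitz boundary these components are therefore the geometrically convergent limits of $(\frac12I\mp\Kd)^k[f]$.

For $n\ge4$, we have not determined whether the domains in Theorem \ref{thm_classes}(iii) always have the extension property. A geometric description of that property for $(n-2)$-forms would turn Theorem \ref{thm_manifold}(iii) into a geometric criterion.

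\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams and L. I. Hedberg. \textit{Function spaces and potential theory}. Springer, Berlin, 1996.

\bibitem{BGK} L. Baratchart, C. Gerhards, and A. Kegeles. Decomposition of $L^2$-vector fields on Lipschitz surfaces: characterization via null-spaces of the scalar potential. arXiv:2009.05337.

\bibitem{Bredon} G. E. Bredon. \textit{Sheaf theory}, second edition. Springer, New York, 1997.

\bibitem{CHM} S. N. Chandler-Wilde, D. P. Hewett, and A. Moiola. Sobolev spaces on non-Lipschitz subsets of $\R^n$ with application to boundary integral equations on fractal screens. \textit{Integral Equations Operator Theory}, 87:179--224, 2017.

\bibitem{CHRT} G. Claret, M. Hinz, A. Rozanova-Pierrat, and A. Teplyaev. Layer potential operators for transmission problems on extension domains. arXiv:2403.11601.

\bibitem{Costabel} M. Costabel. On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains. \textit{Math. Nachr.}, 292(10):2165--2173, 2019.

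\bibitem{CM} M. Costabel and A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \textit{Math. Z.}, 265:297--320, 2010.

\bibitem{deRham} G. de Rham. \textit{Differentiable manifolds: forms, currents, harmonic forms}. Springer, Berlin, 1984.

\bibitem{Dold} A. Dold. \textit{Lectures on algebraic topology}, second edition. Springer, Berlin, 1980.

\bibitem{FJK} S. Fukushima, Y.-G. Ji, and H. Kang. A decomposition theorem of surface vector fields and spectral structure of the Neumann-Poincar\'e operator in elasticity. arXiv:2211.15879.

\bibitem{FK} S. Fukushima and H. Kang. Decompositions of surface vector fields and topological characterizations of the codimensions. arXiv:2311.14256.

\bibitem{Havin} V. P. Havin. Approximation in the mean by analytic functions. \textit{Dokl. Akad. Nauk SSSR}, 178:1025--1028, 1968.

\bibitem{Jones} P. W. Jones. Quasiconformal mappings and extendability of functions in Sobolev spaces. \textit{Acta Math.}, 147:71--88, 1981.

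\bibitem{Kato} T. Kato. \textit{Perturbation theory for linear operators}, second edition. Springer, Berlin, 1976.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro. Poincar\'e's variational problem in potential theory. \textit{Arch. Rational Mech. Anal.}, 185(1):143--184, 2007.

\bibitem{KRZ} P. Koskela, T. Rajala, and Y. R.-Y. Zhang. A density problem for Sobolev spaces on Gromov hyperbolic domains. arXiv:1605.08260.

\bibitem{Osgood} W. F. Osgood. A Jordan curve of positive area. \textit{Trans. Amer. Math. Soc.}, 4:107--112, 1903.

\bibitem{Wilder} R. L. Wilder. \textit{Topology of manifolds}. Amer. Math. Soc. Colloquium Publications 32, 1949.
\end{thebibliography}

\end{document}
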